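\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Kb}{\overline K}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Weak coupling limit of a correlated copolymer]{Weak coupling limit of a copolymer in correlated random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35; 60G22; 82B44}
\keywords{Copolymer, critical curve, weak coupling limit, correlated disorder, fractional noise}

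\begin{abstract}
We study a copolymer near a selective interface, with excursion exponent $\al\in(0,1)$ and correlated charges. We prove a conjecture of Berger and Poisat: for Gaussian charges with summable correlations, the slope of the critical curve at the origin is the i.i.d.\ slope times the sum of the correlations. The same holds for bounded uniformly mixing charges. For Gaussian charges with Hurst index $H<1/2$ the slope vanishes, and we find the sharp asymptotics of the critical curve. They are governed by fractional Brownian motion if $2H>\al$, and by an explicit homogeneous model if $2H\le\al$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The copolymer near a selective interface goes back to Garel, Huse, Leibler and Orland \cite{GHLO}. It describes a chain of hydrophobic and hydrophilic monomers between two solvents, and it is a standard example of localization caused by disorder (see the monograph \cite{Gia}). Much of the work on it concerns the critical curve $h_c(\la)$ as the coupling $\la$ tends to zero.

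For i.i.d.\ charges and the simple random walk, Bolthausen and den Hollander \cite{BdH} proved that $h_c(\la)/\la$ converges. Caravenna and Giacomin \cite{CG} extended this to excursion laws with tail exponent $\al\in(0,1)$, and showed that the limit $m_\al$ depends only on $\al$. For $\al>1$ the slope was computed by Berger et al.\ \cite{BCPSZ}. Berger and Poisat \cite{BP} then considered Gaussian charges with summable correlations and computed the slope when the excursions have finite mean. They left the case $\al\in(0,1)$ open, and conjectured in \cite[Section 1.2.1]{BP} that the slope is then $\Upsilon m_\al$, where $\Upsilon$ is the sum of the correlations.

In this paper we prove that conjecture. We also study the case $\Upsilon=0$, which the hypotheses of \cite{BP} exclude and in which new exponents appear. Our setting is related to the treatment of time-correlated disorder for directed polymers by Rang, Song and Wang \cite{RSW}.

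Periodic charges behave quite differently from independent ones: for the simple random walk, Bolthausen and Giacomin \cite{BoG} found a critical curve of order $\la^3$. For the related pinning model with correlated Gaussian disorder, scaling limits of partition functions are studied in \cite{LSWZ,SWW}, and the localized phase in \cite{GLZ}.

\subsection{Notations and known results}

We write $a\sim b$ if $a/b\to1$. The letters $C,c$ stand for positive constants whose values may vary. For a finitely supported sequence $w$, we denote its $\ell^2$ norm by $\|w\|$ and put $(\nabla w)_n=w_{n+1}-w_n$.

Let $\tau$ be a renewal process with $\tau_0=0$ and inter-arrival law
\begin{equation}\label{e:K}
K(n)=L(n)n^{-1-\al},\qquad \sum_{n\ge1}K(n)=1,\qquad \al\in(0,1),
\end{equation}
where $L>0$ is slowly varying. Put $\Kb(T)=\sum_{n>T}K(n)$. The $i$th excursion carries an independent fair sign $x_i\in\{0,1\}$, and $\Delta_n=x_i$ for $\tau_{i-1}<n\le\tau_i$. Expectation over these variables is denoted by $\mathbf E$. The charges $(\omega_n)_{n\in\mathbb Z}$ form a centered, square integrable, stationary sequence with law $\PP$. For $\la>0$ and $h\in\mathbb R$, set
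\[
Z_N=\mathbf E\Big[e^{-2\la\sum_{n=1}^N(\omega_n+h)\Delta_n}\one_{\{N\in\tau\}}\Big],
\qquad F(\la,h)=\lim_{N\to\infty}\frac1N\E\log Z_N .
\]
The limit exists by superadditivity. For ergodic charges it is also the almost sure limit of $N^{-1}\log Z_N$, by Kingman's theorem. The function $F$ is nonincreasing in $h$, and paths with one excursion give $F\ge\max(0,-2\la h)$. The critical curve is
\[
h_c(\la)=\inf\{h:F(\la,h)=0\}\in[0,\infty].
\]
For i.i.d.\ standard Gaussian charges, $m_\al=\lim_{\la\downarrow0}h_c(\la)/\la$ satisfies $1/(1+\al)<m_\al<1$, by \cite{BdHO} and \cite{Ton}.

\subsection{Model description}

Let $B$ be a fractional Brownian motion with $\Var B(t)=|t|^{2H}$, where $0<H\le1/2$. We write $B(I)$ for its increment over an interval $I$, and $\omega^H_n=B(n)-B(n-1)$. A spectral density $f$ is normalized by
\[
\E[\omega_0\omega_n]=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ink}f(k)\,dk .
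\]
The spectral density $f_H$ of $\omega^H$ is continuous, is positive away from $0$, and behaves like a positive multiple of $|k|^{1-2H}$ at $0$ (see \cite[Section 7.2]{ST}). Also $f_{1/2}=1$. We consider two classes of charges, both ergodic.

\begin{itemize}
\item[(G)] The sequence $\omega$ is Gaussian with a bounded spectral density $f$, and $f(k)/f_H(k)\to\sigma^2\in(0,\infty)$ as $k\to0$.
\item[(M)] The sequence $\omega$ is bounded, and $\sum_{n\ge1}\phi(n)<\infty$. Here $\phi(n)$ is the supremum of $|\PP(E'\mid E)-\PP(E')|$ over events $E$ of positive probability depending on $(\omega_j)_{j\le0}$ and events $E'$ depending on $(\omega_j)_{j\ge n}$. We set $H=1/2$ and assume $\sigma^2:=\sum_{n\in\mathbb Z}\E[\omega_0\omega_n]>0$.
\end{itemize}

The mixing condition in (M) holds for functions of finite, irreducible, aperiodic Markov chains. We shall also use
\[
v(n)=\Var(\omega_1+\dots+\omega_n),\qquad S(T)=\sum_{n\le T}K(n)v(n).
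\]

\subsection{Main results, strategy and discussions}

We assume \eqref{e:K} throughout. The first result contains the conjecture of \cite{BP}.

\begin{theorem}\label{t:slope}
Suppose that $\omega$ is Gaussian with a bounded spectral density $f$ that is continuous at $0$, and let $\Upsilon=f(0)\ge0$. Then
\begin{equation}\label{e:slope}
\lim_{\la\downarrow0}\frac{h_c(\la)}{\la}=\Upsilon m_\al .
\end{equation}
In particular, this holds for all Gaussian charges with absolutely summable correlations, with $\Upsilon=\sum_{n\in\mathbb Z}\E[\omega_0\omega_n]$. It also holds under \textup{(M)}, with $\Upsilon=\sigma^2$.
\end{theorem}

The next two theorems cover all $H\in(0,1/2]$.

\begin{theorem}\label{t:frac}
Assume \textup{(G)} with $2H>\al$, or assume \textup{(M)}. Let $T_\la=(\sigma\la)^{-1/H}$. There are a constant $m_{\al,H}\in(0,\infty)$ and a function $\Phi_{\al,H}$, depending only on $\al$ and $H$, such that as $\la\downarrow0$,
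\[
h_c(\la)\sim m_{\al,H}\,\sigma^{1/H}\la^{1/H-1},
\qquad
T_\la F\Big(\la,\frac b{2\la T_\la}\Big)\to\Phi_{\al,H}(b)\quad\text{for all }b\ge0 .
\]
\end{theorem}

\begin{theorem}\label{t:hom}
Assume \textup{(G)} with $2H\le\al$. Let $T_\la\to\infty$ satisfy
\begin{equation}\label{e:T}
\la^2S(T_\la)\sim\Gamma(1-\al)\Kb(T_\la).
\end{equation}
Then $h_c(\la)\sim(2\la T_\la)^{-1}$. In particular, if $L(n)\to c_K\in(0,\infty)$, then
\[
h_c(\la)\sim
\begin{cases}
\dfrac12\Big(\dfrac{\al S(\infty)}{c_K\Gamma(1-\al)}\Big)^{1/\al}\la^{2/\al-1},&2H<\al,\\[3mm]
\dfrac12\Big(\dfrac{2\sigma^2\log(1/\la)}{\Gamma(1-\al)}\Big)^{1/\al}\la^{2/\al-1},&2H=\al .
\end{cases}
\]
\end{theorem}

\begin{remark}
Take $\al=1/2$, the exponent of the simple random walk. The exponent of the critical curve is then $\min(1/H-1,3)$. It takes every value between the exponent $1$ of independent charges and the exponent $3$ of periodic ones.
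\end{remark}

The boundedness of $f$ cannot be dropped. In particular, there is no critical curve for $H>1/2$.

\begin{prop}\label{p:infinite}
Let $\omega$ be a centered stationary Gaussian sequence and let $\la>0$. Then $h_c(\la)<\infty$ if and only if $\omega$ has a bounded spectral density.
\end{prop}

We explain the strategy. It has a parallel in \cite{RSW}, where independence in time is replaced by a Gaussian computation. Given the path, the energy is Gaussian, and its variance is a weighted intersection local time. A limit without Wick ordering is obtained when this variance, the trace term, has finite mean in the continuum. Errors are estimated in the norm defined by the covariance, with the help of block averages.

For the copolymer, the corresponding variance is at most a constant times $\sum_i|I_i|^{2H}$, where the $I_i$ are the excursion intervals (Lemma \ref{l:var}). Excursions of rescaled length $y$ occur with intensity proportional to $y^{-1-\al}dy$, so the trace term is finite exactly when $2H>\al$. In that case, short excursions and the fine structure of the charges contribute little to the variance, and both can be discarded. When $2H\le\al$, the trace term dominates. It acts as a deterministic reward for each return to the interface, which gives \eqref{e:T}.

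We close with some comments.

\smallskip\noindent{\bf(i)} Convergence of partition functions in finite volume, as in \cite{RSW}, does not locate a critical point. We need comparisons of free energies with no additive error. Obtaining them from H\"older's inequality, at the price of a small change in $h$, is an idea of \cite{BdH}, developed in \cite{CG}. The general scheme of removing short excursions, coupling block sums to Gaussian variables and changing the renewal law also comes from those papers. It was suggested in \cite{BP} that this scheme should extend to summable correlations. Our version requires only bounds on Laplace transforms, so it applies to fractional noise too.

\smallskip\noindent{\bf(ii)} For Gaussian charges as in Theorem \ref{t:slope}, paths with one excursion show that the annealed critical point is at least $\Upsilon\la$. Since $m_\al<1$, the quenched and annealed critical points differ for small $\la$ whenever $\Upsilon>0$. For $\al<1$ this was known for nonnegative correlations \cite{BP}. In contrast, the proof of Theorem \ref{t:hom} shows that the two critical points are asymptotically equal when $2H\le\al$.

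\smallskip\noindent{\bf(iii)} Proposition \ref{p:infinite} uses the rare stretch strategy of Bodineau and Giacomin \cite{BG}. That long memory can destroy the transition was shown for pinning by Berger \cite{Ber} and noted for copolymers in \cite{BP}.

\smallskip\noindent{\bf(iv)} We do not compute $m_{\al,H}$. To our knowledge its value is unknown even for independent charges.

\smallskip
Section \ref{s:frac} treats the model with exact fractional noise. The main results are proved in Section \ref{s:limits}. Standard estimates are collected in Appendix \ref{s:app}.

\section{On the fractional model}\label{s:frac}

\subsection{Preliminaries on Gaussian sequences}

\begin{lemma}\label{l:var}
For intervals $I_1,\dots,I_J$ with disjoint interiors and real numbers $a_i$,
\[
\Var\Big(\sum_ia_iB(I_i)\Big)\le2\sum_ia_i^2|I_i|^{2H}.
\]
\end{lemma}

\begin{proof}
After adding intervals with coefficient zero, we may assume that the $I_i$ partition an interval $I=[a,b]$. Let $c_{ij}=\E[B(I_i)B(I_j)]$. Concavity of $t^{2H}$ gives $c_{ij}\le0$ for $i\ne j$. If $I_i=[s,t]$, then
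\[
2\sum_jc_{ij}=(b-s)^{2H}-(b-t)^{2H}+(t-a)^{2H}-(s-a)^{2H}\ge0 .
\]
Hence $\sum_j|c_{ij}|\le2c_{ii}$. Now use $|a_ia_j|\le(a_i^2+a_j^2)/2$.
\end{proof}

Under (G), for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{e:f}
f\le Cf_H,\qquad |f(k)-\sigma^2f_H(k)|\le\eta f_H(k)+C_\eta|1-e^{ik}|^2 .
\end{equation}
Recall that $\Var(\sum w_n\omega_n)=(2\pi)^{-1}\int|\widehat w|^2f$. By the first bound, Lemma \ref{l:var} holds for sums of $\omega$ over disjoint integer intervals, with $C$ in place of $2$. By the second, $v(n)\sim\sigma^2n^{2H}$.

\subsection{Stability of the free energy}

It is convenient to sum over all lengths. Consider a $\sigma$-finite measure $P$ on a space of configurations $c$, each with a length $|c|\ge0$. For a jointly measurable random function $U(c)$, define
\[
\F[U]=\inf\Big\{g>0:\int e^{U(c)-g|c|}P(dc)<\infty\ \text{ a.s.}\Big\}.
\]

\begin{lemma}\label{l:holder}
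Let $\theta\in(0,1)$. If $\F[U+U'/\theta]=0$, then $\F[U+U']\le\F[U]$.
\end{lemma}

\begin{proof}
Write $U+U'=(1-\theta)U+\theta(U+U'/\theta)$ and apply H\"older's inequality, for any $g>\F[U]$.
\end{proof}

Given a law $p$ on the positive integers and $T>0$, the \emph{lattice configurations} are the finite sequences $c=(n_i,x_i)_{i\le J}$ with $n_i\ge1$ and $x_i\in\{0,1\}$. We put
\[
P(c)=\prod_i\frac{p(n_i)}2,\qquad y_i=\frac{n_i}T,\qquad |c|=\sum_iy_i,\qquad V(c)=\sum_ix_iy_i .
\]
In sums over $n$ we likewise write $y=n/T$. Excursions may also carry marks, which means that $p$ is split into two nonnegative parts. In either case,
\begin{equation}\label{e:onestep}
\E e^{U(c)}\le C\prod_i\psi(n_i,x_i)\ \text{ for all }c,\quad
\frac12\sum_{n,x}p(n)\psi(n,x)\le1
\quad\Longrightarrow\quad\F[U]=0 .
\end{equation}
Indeed, the integral defining $\F[U]$ then has mean at most $C\sum_Je^{-gJ/T}$.

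Let $I_1,I_2,\dots$ be consecutive intervals of lengths $y_1,y_2,\dots$, starting at $0$. The \emph{fractional model} is
\[
U_b(c)=2\sum_ix_iB(I_i)-bV(c),\qquad \Phi(p,T,b)=\F[U_b].
\]
For the original model with ergodic charges and $p=K$, we have
\begin{equation}\label{e:dict}
\F\Big[-2\la\sum_n\omega_n\Delta_n-bV\Big]=TF\Big(\la,\frac b{2\la T}\Big),
\end{equation}
where $\Delta_n=0$ outside the configuration. Both $\Phi$ and \eqref{e:dict} are nonincreasing and $1$-Lipschitz in $b$, because $0\le V(c)\le|c|$.

For the rest of this section, assume $2H>\al$. Call a function $\chi$ on the positive integers \emph{admissible} if $0\le\chi\le1$ and $\sum_nK(n)\chi(n)\le\Kb(T)$.

\begin{prop}\label{p:stable}
There is $A=A(\al,H)$ such that the following holds for $p=K$ and all large $T$. First, $\Phi(K,T,A)=0$. Second, let $\ep\in(0,1)$, and let $D$ be a random function such that, for some admissible $\chi$,
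\begin{equation}\label{e:small}
\log\E e^{sD(c)}\le\sum_i\big(x_iy_i^{2H}+\chi(n_i)\big)
\qquad\text{for all $c$ and all }|s|\le2A/\ep .
\end{equation}
Then for every $b\ge0$,
\begin{equation}\label{e:stable}
\F[U_{b+\ep}+D]\le\F[U_b],\qquad \F[U_{b+\ep}]\le\F[U_b+D].
\end{equation}
No independence between $D$ and $B$ is required.
\end{prop}

\begin{proof}
Take $A\ge9$ and $\theta=\ep/A$. We apply Lemma \ref{l:holder} to the pairs $(U,U')=(U_b,D-\ep V)$ and $(U_b+D,-D-\ep V)$. In both cases $U+U'/\theta=U_{b+A}+sD$ with $|s|\le1/\theta$. Lemma \ref{l:var} gives
\begin{equation}\label{e:U0}
\tfrac12\log\E e^{2U_0(c)}=\Var U_0(c)\le8\sum_ix_iy_i^{2H}.
\end{equation}
By Cauchy--Schwarz,
\[
\E e^{U_{b+A}+sD}\le\prod_i\exp\big(\chi(n_i)+x_i(9y_i^{2H}-Ay_i)\big).
\]
Since $2H\le1$, the quantity $e^{9y^{2H}-Ay}$ is at most $e^9$, and also at most $e^{-Ay}+e^9\min(y^{2H},1)$. Using $e^\chi\le1+2\chi$, we obtain
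\begin{align*}
\sum_nK(n)e^{\chi(n)}\big(1+e^{9y^{2H}-Ay}\big)
&\le2-\sum_nK(n)(1-e^{-Ay})\\
&\quad+e^9\sum_nK(n)\min(y^{2H},1)+2(1+e^9)\Kb(T).
\end{align*}
By \eqref{e:R1} and \eqref{e:R2}, the right side is $2-(\Gamma(1-\al)A^\al-C+o(1))\Kb(T)$, where $C$ depends only on $\al$ and $H$. For large $A$ it is below $2$, so \eqref{e:onestep} applies. Taking $b=0$ and $D=0$ gives the first assertion.
\end{proof}

\subsection{Grouping of excursions}

Fix $\delta\in(0,1/2)$ and put $r=\lfloor\delta T\rfloor$. Split $K=K_0+K_1$, where
\[
K_1(n)=\min\big(K(n),K(r)\big).
\]
An excursion of length $n$ is \emph{marked} with probability $K_1(n)/K(n)$, independently of its sign. For large $T$, every unmarked excursion has length at most $2\delta T$.

For $y_0\in[0,\delta]$, we group successive excursions into \emph{cycles}. A cycle stops at the end of the first marked excursion that brings its length to at least $y_0T$. Let $p_{T,y_0}$ be the law of the length of a cycle, and let $p_T=p_{T,0}$. All excursions of a cycle, except possibly the last, have length at most $2\delta T$.

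\begin{lemma}\label{l:cycle}
There is a continuous function $\pi>0$ on $(0,\infty)$, depending only on $\al$ and $\delta$, such that the following hold with $y=n/T$.
\begin{enumerate}
\item[(a)] As $T\to\infty$, $Tp_T(n)-\pi(y)\to0$ uniformly for $y$ in compact subsets of $(0,\infty)$.
\item[(b)] For each $\eta\in(0,1)$ there is $C_\eta$ such that, for large $T$,
\[
Tp_T(n)\le C_\eta(1+y)^{-1-\al+\eta}\quad(y>0),\qquad
Tp_T(n)\ge C_\eta^{-1}(1+y)^{-1-\al-\eta}\quad(y\ge1).
\]
\item[(c)] There is $C$ such that $p_{T,y_0}(n)\le(1+Cy_0)p_T(n)\one_{\{y\ge y_0\}}$ for small $y_0>0$ and large $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\sum_nK_1(n)$. The law $p_T$ is that of $G+\Lambda$, where $G$ and $\Lambda$ are independent, $\Lambda$ has law $K_1/q$, and $G$ is the total length of the excursions before the first marked one. Set
\[
c_\delta=\frac{\al}{(1+\al)\delta},\qquad
\gamma(y)=c_\delta\min\big(1,(y/\delta)^{-1-\al}\big)\quad(y>0),\qquad \gamma(y)=0\quad(y\le0).
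\]
The facts on regular variation in Appendix \ref{s:app} give $q\sim TK(r)/c_\delta$. They also show that $TK_1(n)/q-\gamma(y)\to0$ uniformly in $n$, and that
\begin{equation}\label{e:K1}
c_\eta(1+y)^{-1-\al-\eta}\le TK_1(n)/q\le C_\eta(1+y)^{-1-\al+\eta}\qquad(n\ge1).
\end{equation}

Let $\nu(dy)=c_\delta((y/\delta)^{-1-\al}-1)\,dy$ on $(0,\delta)$. For some $z_0>0$ and all $z\le z_0$, summing a geometric series gives
\[
\mathbf Ee^{zG/T}=\Big(1-\frac1q\sum_nK_0(n)(e^{zy}-1)\Big)^{-1}
\longrightarrow\Big(1-\int(e^{zy}-1)\,\nu(dy)\Big)^{-1}.
\]
Here \eqref{e:R2} with $s=1$ controls the small values of $y$. Thus $G/T$ has a uniformly bounded exponential moment and converges in law to some $G_\infty$. The Laplace transform of $G_\infty$ decays only like a power, so $G_\infty$ charges every neighborhood of $0$. Its characteristic function vanishes at infinity, because $\int(1-\cos ty)\,\nu(dy)\to\infty$. Hence it has no atoms.

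The function $\gamma$ is bounded and is continuous away from $0$. Therefore $\pi(y)=\mathbf E\gamma(y-G_\infty)$ is positive and continuous for $y>0$. With $K_1(n)=0$ for $n\le0$,
\[
Tp_T(n)=\mathbf E\big[TK_1(n-G)/q\big]\to\pi(y)\qquad\text{whenever }n/T\to y>0 .
\]
This proves (a). For the upper bound in (b), split according to whether $G\le n/2$, and use \eqref{e:K1} and the exponential moment. For the lower bound, restrict to $G<T$.

A cycle with parameter $y_0$ is a string of cycles with parameter $0$. Hence
\[
p_{T,y_0}(n)=\one_{\{y\ge y_0\}}\sum_{k\ge0}\sum_{m<y_0T}p_T^{*k}(m)\,p_T(n-m).
\]
For $0\le m\le\delta T$ we have $K_1(n-m)\le CK_1(n)$. This follows from \eqref{e:K1} when $n\le3\delta T$, and from regular variation when $n>3\delta T$. Averaging over $G$ gives $p_T(n-m)\le Cp_T(n)$. Finally, $\sum_{m<y_0T}p_T^{*k}(m)\le(Cy_0)^k$ by (b). Summing over $k\ge1$ proves (c).
\end{proof}

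\subsection{Change of the renewal law and of the scale}

\begin{prop}\label{p:compare}
Let $K$ and $K'$ satisfy \eqref{e:K} with the same $\al<2H$. For $b\ge0$ and $\ep\in(0,1)$ there is $T_0$ such that
\[
\Phi(K,T,b+3\ep)\le\Phi(K',T',b)\qquad\text{for all }T,T'\ge T_0 .
\]
\end{prop}

\begin{proof}
Let $p^*=p_{T,y_0}$ be the cycle law for $(K,T)$. Let $p'$ be the cycle law for $(K',T')$ with the same $\delta$ and with parameter $0$. We prove
\begin{equation}\label{e:chain}
\Phi(K,T,b+3\ep)\le\Phi(p^*,T,b+2\ep)\le\Phi(p',T',b+\ep)\le\Phi(K',T',b).
\end{equation}

\emph{Step 1: the outer inequalities.} In a marked configuration, let $\tilde x_i$ be the sign of the last excursion of the cycle containing excursion $i$. If that cycle is unfinished, let $\tilde x_i=0$. Define $\tilde U_a$ like $U_a$, with $\tilde x_i$ in place of $x_i$.

The last sign of a cycle is fair and independent of its length. The unfinished cycle contributes to the integral defining $\F[\tilde U_a]$ a deterministic factor between $1$ and $\sum_{J\ge0}e^{-gJ/T}$. So $\F[\tilde U_a]$ equals $\Phi(p^*,T,a)$ in the first model and $\Phi(p',T',a)$ in the second.

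For $0\le a\le b+3$, consider
\[
D=\tilde U_a-U_a=\sum_i(\tilde x_i-x_i)\big(2B(I_i)-ay_i\big).
\]
Only indices with $y_i\le2\delta<1$ contribute. By Lemma \ref{l:var}, for $|s|\le s_0:=2A/\ep$,
\[
\log\E e^{sD}\le\sum_i\chi(n_i),\qquad
\chi(n)=\big(4s_0^2+s_0(b+3)\big)y^{2H}\one_{\{y\le2\delta\}} .
\]
By \eqref{e:R2}, we can fix $\delta$ so small that $\chi$ is admissible in both models for large $T,T'$. Then \eqref{e:stable} gives the outer inequalities in \eqref{e:chain}, for every $y_0\le\delta$.

\emph{Step 2: a common configuration space.} Take $y_0>0$ and $T_0\ge4/y_0$. Consider sequences $c=(t_i,x_i)_{i\le J}$ with real $t_i>0$. Put $t_0=0$, $|c|=t_J$, and
\[
n_i=\lceil Tt_i\rceil-\lceil Tt_{i-1}\rceil,\qquad
n_i'=\lceil T't_i\rceil-\lceil T't_{i-1}\rceil,\qquad y_i'=n_i'/T' .
\]
Keep only those $c$ for which $n_i\ge y_0T$ for all $i$. Then $|y_i-y_i'|\le2/T_0$, so $y_i'\ge y_0/2$. Let $c^*=(n_i,x_i)_i$ and $c'=(n_i',x_i)_i$, regarded as lattice configurations at scales $T$ and $T'$. Define
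\begin{gather*}
P(dc)=\prod_i\tfrac12T'p'(n_i')\,dt_i,\qquad
R=\sum_i\log\frac{Tp^*(n_i)}{T'p'(n_i')},\\
U=U_{b+\ep}(c'),\qquad D=U_{b+2\ep}(c^*)-U_{b+2\ep}(c'),\qquad U'=D+R-\ep V(c').
\end{gather*}
Each $c^*$ of positive weight comes from a box of volume $T^{-J}$. Each $c'$ comes from a set of volume at most $(T')^{-J}$. The three lengths $|c|,|c^*|,|c'|$ differ by at most $1$. Therefore
\[
\F[U+U']=\Phi(p^*,T,b+2\ep),\qquad \F[U]\le\Phi(p',T',b+\ep).
\]
By Lemma \ref{l:holder}, it remains to find $\theta$ with $\F[U+U'/\theta]=0$.

\emph{Step 3: choice of the parameters.} We have $T'p'(n)\le C$ and $y^{2H}\le1+y$. So we can fix $A'\ge9$ such that, for large $T'$ and with $y=n/T'$,
\[
\sum_np'(n)e^{8y^{2H}-A'y}\le\tfrac14 .
\]
Let $\theta=\ep/A'$. With $C$ as in Lemma \ref{l:cycle}(c), fix $\eta$ and $y_0$ so small that
\[
\big((1+Cy_0)(1+\eta)\big)^{1/\theta}\le\tfrac54,\qquad \eta+2\eta/\theta<\al .
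\]
For any $Y\ge2$, once $T_0$ is large, Lemma \ref{l:cycle} gives $e^{R/\theta}\le\prod_i\varrho(y_i')$, where
\[
\varrho(y)=\tfrac54\quad(y\le Y),\qquad \varrho(y)=C'(1+y)^{2\eta/\theta}\quad(y>Y),
\]
and $C'$ does not depend on $Y$. By Lemma \ref{l:cycle}(b), we can fix $Y$ such that
\[
(1+e^8)\sum_{n:\,y>Y}p'(n)\varrho(y)\le\tfrac14\qquad\text{for large }T'.
\]

Next, put $x_{J+1}=0$, $u_i=\lceil Tt_i\rceil/T$ and $u_i'=\lceil T't_i\rceil/T'$. Summation by parts gives
\[
D=\sum_{i\le J}(x_i-x_{i+1})\Big(2B(u_i)-2B(u_i')-(b+2\ep)(u_i-u_i')\Big).
\]
The intervals between $u_i$ and $u_i'$ are disjoint and have length at most $1/T_0$. By Lemma \ref{l:var}, $\frac12\log\E e^{2D/\theta}\le C''JT_0^{-2H}$. Together with \eqref{e:U0} and Cauchy--Schwarz, this yields
\[
\E e^{U+U'/\theta}\le\prod_i\psi(n_i',x_i),\qquad
\psi(n,x)=e^{C''T_0^{-2H}}\varrho(y)\,e^{x(8y^{2H}-A'y)} .
\]
For large $T_0$,
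\[
\frac12\sum_{n,x}p'(n)\psi(n,x)\le\frac12e^{C''T_0^{-2H}}\Big(\frac{25}{16}+\frac14\Big)\le1 .
\]
The $P$-integral of a nonnegative function of $c'$ is at most the corresponding lattice sum. So the argument for \eqref{e:onestep} gives $\F[U+U'/\theta]=0$.
\end{proof}

\begin{prop}\label{p:limit}
Let $b_c(K,T)=\inf\{b\ge0:\Phi(K,T,b)=0\}$. The limits
\[
b_*=\lim_{T\to\infty}b_c(K,T),\qquad \Phi_{\al,H}(b)=\lim_{T\to\infty}\Phi(K,T,b)\quad(b\ge0)
\]
exist, are finite, and do not depend on the slowly varying function $L$.
\end{prop}

\begin{proof}
By Proposition \ref{p:stable} and the Lipschitz bound, both $b_c(K,T)$ and $\Phi(K,T,b)$ are at most $A$ for large $T$. If $b>\liminf_{T'}b_c(K',T')$, then $\Phi(K',T',b)=0$ for arbitrarily large $T'$. Proposition \ref{p:compare} then gives $b_c(K,T)\le b+3\ep$ for all large $T$. Hence
\[
\limsup_Tb_c(K,T)\le\liminf_{T'}b_c(K',T').
\]
The same proposition and the Lipschitz bound give $\limsup_T\Phi(K,T,b)\le\liminf_{T'}\Phi(K',T',b)+3\ep$. Since $K$, $K'$ and $\ep$ are arbitrary, both claims follow.
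\end{proof}

\section{On weak coupling limits}\label{s:limits}

\subsection{Approximation of the charges}

\begin{lemma}\label{l:couple}
Assume \textup{(G)} or \textup{(M)}. For every $\eta>0$ there are a coupling of $\omega$ with $\omega^H$ and constants $C_\eta,c_\eta>0$ such that
\[
\log\E\exp\Big(\sum_nw_n(\omega_n-\sigma\omega_n^H)\Big)
\le\eta\Var\Big(\sum_nw_n\omega^H_n\Big)+C_\eta\|\nabla w\|^2
\]
for all $w$ with finite support in the positive integers and $\sup_n|w_n|\le c_\eta$.
\end{lemma}

\begin{proof}
Under (G), obtain $\omega$ and $\omega^H$ from one i.i.d.\ Gaussian sequence through the Fourier multipliers $\sqrt f$ and $\sqrt{f_H}$. Then $\omega-\sigma\omega^H$ is Gaussian with spectral density $(\sqrt f-\sigma\sqrt{f_H})^2\le|f-\sigma^2f_H|$. The claim follows from \eqref{e:f}.

Assume (M). Let $\G_n$ be generated by $(\omega_j)_{j\le n}$, so that $\|\E[\omega_n\mid\G_0]\|_\infty\le C\phi(n)$ for $n\ge1$. Cut $\mathbb Z$ into blocks $Q_k=((k-1)M,kM]$ and put
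\[
\mu_k=\E\Big[\sum_{n\in Q_k}\omega_n\Bigm|\G_{(k-1)M}\Big],\qquad d_k=\sum_{n\in Q_k}\omega_n-\mu_k .
\]
Lemma \ref{l:azuma} applies to $(\omega_n,\G_n)$. It also applies to $(\mu_k,\G_{kM})$ with a constant independent of $M$. Indeed, $|\mu_k|\le C$ and $\|\E[\mu_k\mid\G_0]\|_\infty\le C\sum_{n\in Q_k}\phi(n)$ for $k\ge1$.

For bounded stationary sequences with summable mixing coefficients, $M^{-1/2}\sum_{n\in Q_1}\omega_n$ converges in law to $N(0,\sigma^2)$ \cite[Theorem 18.5.4]{IL}. Dropping the first $\lceil M^{1/4}\rceil$ terms changes this variable by a uniform $o(1)$. After that, conditioning on $\G_0$ changes its law by at most $\phi(\lceil M^{1/4}\rceil)$ in total variation. Also, the conditional fourth moment of $d_1/\sqrt M$ is uniformly bounded, by Lemma \ref{l:azuma}. So the squared $L^2$-Wasserstein distance between the conditional law of $d_1/\sqrt M$ and $N(0,\sigma^2)$ is almost surely at most a deterministic $\eta_M>0$, with $\eta_M\to0$.

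Apply the conditional quantile coupling to $d_1,d_2,\dots$ in turn, using independent uniform variables to split atoms. This gives standard Gaussian variables $\zeta_k$, each independent of the past, and hence i.i.d. The variables $e_k=d_k-\sigma\sqrt M\zeta_k$ are martingale differences with conditional variance at most $\eta_MM$. Their conditional exponential moments are bounded in terms of $M$. By Taylor's formula, there is $c_M>0$ such that
\begin{equation}\label{e:ek}
\log\E e^{\sum_ka_ke_k}\le\eta_MM\sum_ka_k^2\qquad\text{if }\sup_k|a_k|\le c_M .
\end{equation}
Realize the $\sqrt M\zeta_k$ as the block sums of an i.i.d.\ standard Gaussian sequence $\omega^{1/2}$.

Let $\bar w_k$ be the average of $w$ on $Q_k$, and let $\A w$ equal $\bar w_k$ on $Q_k$. The Jensen and Poincar\'e inequalities give
\[
M\sum_k\bar w_k^2\le\|w\|^2,\qquad \|w-\A w\|\le M\|\nabla w\| .
\]
Now write
\[
\sum_nw_n(\omega_n-\sigma\omega^{1/2}_n)
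=\sum_n(w-\A w)_n\omega_n-\sigma\sum_n(w-\A w)_n\omega_n^{1/2}+\sum_k\bar w_k\mu_k+\sum_k\bar w_ke_k .
\]
Apply H\"older's inequality with four equal exponents, then Lemma \ref{l:azuma} and \eqref{e:ek}. If $\sup|w_n|\le c_M/4$, the logarithmic Laplace transform is at most
\[
CM^2\|\nabla w\|^2+C(M^{-1}+\eta_M)\|w\|^2 .
\]
Since $\|w\|^2=\Var(\sum w_n\omega_n^{1/2})$, it suffices to take $M$ large.
\end{proof}

\subsection{Bounds given by the trace term}

\begin{lemma}\label{l:lower}
Let $\omega$ be Gaussian and let $u=2\la h\ge0$. Then $F(\la,h)>0$ if, for some $N_0$,
\begin{equation}\label{e:lower}
\sum_{n\le N_0}K(n)e^{-un}\la^2v(n)\Big(1-\frac{u^2n^2}2-6\la^2v(n)\Big)>\sum_nK(n)(1-e^{-un}).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\la(\omega_1+\dots+\omega_n)$ and $a=un/2$, and put
\[
\ell(n)=\E\log\frac{1+e^{-2w-2a}}2,\qquad \ell_0(n)=\log\frac{1+e^{-2a}}2 .
\]
Sum over the signs in $Z_N$. Since the logarithm of a sum of exponentials is convex,
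\[
\E\log Z_N\ge\log\sum_J\sum_{n_1+\dots+n_J=N}\prod_iK(n_i)e^{\ell(n_i)} .
\]
If $\sum_nK(n)e^{\ell(n)}>1$, the generating function of the last sum has radius of convergence below $1$, and so $F>0$.

We have $\ell(n)-\ell_0(n)=\E\log\cosh(a+w)-\log\cosh a\ge0$. Since $(\log\cosh)''(z)\ge1-z^2$, Taylor's formula also gives
\[
\ell(n)-\ell_0(n)\ge\E\Big[\frac{w^2}2(1-2a^2-2w^2)\Big]
=\frac{\la^2v(n)}2\Big(1-\frac{u^2n^2}2-6\la^2v(n)\Big).
\]
Finally, $e^{\ell(n)}-1\ge-\frac12(1-e^{-un})+e^{-un}(\ell(n)-\ell_0(n))$. Multiply by $K(n)$ and sum.
\end{proof}

\begin{lemma}\label{l:upper}
Assume \textup{(G)}. Suppose that $\la\to0$ and $T\to\infty$ in such a way that \eqref{e:T} holds with $T_\la=T$ and $\kappa:=\la^2T^{2H}\to0$. Then, for every fixed $b>1$, eventually $F(\la,b/(2\la T))=0$.
\end{lemma}

\begin{proof}
Call an excursion short if $y_i\le1$, and long otherwise. Let $w_i$ be $\la$ times its total charge. We sum over the signs of the short excursions. Hoeffding's lemma, applied to a $\pm1$ variable of mean $\tanh(by/2)$, gives
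\[
\frac{1+e^{-2w-by}}2\le\frac{1+e^{-by}}2\exp\Big(-w+w\tanh(by/2)+\frac{w^2}2\Big).
\]
So the random part of the weight is at most $e^{X+Q}$, where
\[
X=-\sum_{\rm short}w_i+\sum_{\rm short}\tanh(by_i/2)\,w_i-2\sum_{\rm long}x_iw_i,\qquad
Q=\frac12\sum_{\rm short}w_i^2 .
\]

We use Lemma \ref{l:var} for $\omega$. In the first sum of $X$, group the short excursions into maximal runs. The number of runs exceeds the number of long excursions by at most one. A run of length $tT$ contributes at most $C\kappa t^{2H}\le C\kappa(1+t)$ to the variance bound. The other two sums are bounded directly. We obtain
\[
\Var X\le C\kappa\Big(1+\sum_{\rm short}y_i+\sum_{\rm long}(1+x_iy_i)\Big).
\]
By the same lemma, the eigenvalues $\xi_j$ of the covariance matrix of $(w_i)_{\rm short}$ are at most $C\kappa$. Thus
\[
\log\E e^{2Q}=-\frac12\sum_j\log(1-2\xi_j)\le(1+C\kappa)\la^2\sum_{\rm short}v(n_i).
\]
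By Cauchy--Schwarz, $\log\E e^{X+Q}\le\Var X+\frac12\log\E e^{2Q}$. Up to a constant factor, the mean weight of a configuration is therefore bounded by a product over its excursions. The total mass of one factor is
\[
\sum_{n\le T}K(n)\frac{1+e^{-by}}2e^{(1+C\kappa)\la^2v(n)/2+C\kappa y}
+\sum_{n>T}K(n)e^{C\kappa}\frac{1+e^{-(b-C\kappa)y}}2 .
\]
Fix $b'\in(1,b)$. For $n\le T$ we have $\la^2v(n)\le C\kappa$. By \eqref{e:R2} with $s=1$, the mass is eventually at most
\[
1-\frac12\sum_nK(n)(1-e^{-b'y})+(1+C\kappa)\frac{\la^2}2S(T)+C\kappa\Kb(T).
\]
By \eqref{e:R1} and \eqref{e:T}, this equals
\[
1-\tfrac12\Gamma(1-\al)\big((b')^\al-1+o(1)\big)\Kb(T)<1 .
\]
Hence $\sum_N\E Z_N<\infty$, and $F=0$ by Jensen's inequality.
\end{proof}

\subsection{Asymptotics of the critical curve}

\begin{proof}[Proof of Theorem \ref{t:frac}]
Write $T=T_\la$ and $F_\la(b)=TF(\la,b/(2\la T))$. Fix $\ep\in(0,1)$ and use the coupling of Lemma \ref{l:couple}. The process $t\mapsto-T^{-H}B(Tt)$ is again a fractional Brownian motion, and $\sigma\la=T^{-H}$. If $U_b$ is built from this process, the energy in \eqref{e:dict} is $U_b+D$, where
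\[
D=-2\la\sum_n(\omega_n-\sigma\omega_n^H)\Delta_n .
\]
We have $\|\nabla\Delta\|^2\le2J$. By Lemmas \ref{l:couple} and \ref{l:var}, for $|s|\le2A/\ep$ and small $\la$,
\[
\log\E e^{sD}\le\frac{8s^2}{\sigma^2}\sum_i\big(\eta\,x_iy_i^{2H}+C_\eta T^{-2H}\big).
\]
Choose $\eta$ small. Since $2H>\al$, we have $T^{-2H}=o(\Kb(T))$. So \eqref{e:small} holds for small $\la$, with a constant function $\chi$. Proposition \ref{p:stable} gives
\[
F_\la(b+\ep)\le\Phi(K,T,b),\qquad \Phi(K,T,b+\ep)\le F_\la(b)\qquad(b\ge0).
\]
Hence $|2\la Th_c(\la)-b_c(K,T)|\le\ep$. By the Lipschitz bounds, also $|F_\la(b)-\Phi(K,T,b)|\le\ep$. Proposition \ref{p:limit} now shows that $2\la Th_c(\la)\to b_*$ and $F_\la(b)\to\Phi_{\al,H}(b)$. Set $m_{\al,H}=b_*/2$.

It remains to show that $b_*>0$. For this we may take $\omega=\omega^H$, so that $\la^2v(n)=y^{2H}$. Apply Lemma \ref{l:lower} with $u=b/T$, $b\le1$ and $N_0=aT$, where $a>0$ is small and fixed. By \eqref{e:R2}, the left side of \eqref{e:lower} is at least $c\Kb(T)$, with $c$ independent of $b$. By \eqref{e:R1}, the right side is asymptotic to $\Gamma(1-\al)b^\al\Kb(T)$. So \eqref{e:lower} holds for a small fixed $b>0$ and all large $T$.
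\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slope}]
If $\Upsilon>0$, then (G) or (M) holds with $H=1/2$ and $\sigma^2=\Upsilon$. Theorem \ref{t:frac} gives $h_c(\la)/\la\to\Upsilon m_{\al,1/2}$. The case of i.i.d.\ standard Gaussian charges identifies $m_{\al,1/2}$ with $m_\al$.

If $\Upsilon=0$, add to $\omega$ an independent i.i.d.\ centered Gaussian sequence of variance $\ep$. Since $\log Z_N$ is convex in the charges, Jensen's inequality shows that this cannot decrease $F$, and so it cannot decrease $h_c$. Therefore $\limsup h_c(\la)/\la\le\ep m_\al$ for every $\ep>0$. Since $h_c\ge0$, \eqref{e:slope} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hom}]
We first check that $S$ is slowly varying and that $\Kb(T)T^{2H}=o(S(T))$. If $2H<\al$, both follow from $0<S(\infty)<\infty$. If $2H=\al$, then for every $M>1$,
\[
S(T)-S(T/M)\sim\sigma^2L(T)\log M .
\]
Since $M$ is arbitrary, $L(T)=o(S(T))$. Both claims follow, because $\Kb(T)T^\al\sim L(T)/\al$.

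Thus $\Kb/S$ is regularly varying with index $-\al$, so \eqref{e:T} determines $T=T_\la$ up to asymptotic equivalence. Moreover $\la^2T^{2H}\to0$. Lemma \ref{l:upper} gives $\limsup2\la Th_c(\la)\le1$.

For the other bound, fix $b,a\in(0,1)$ and apply Lemma \ref{l:lower} with $u=b/T$ and $N_0=aT$. Since $S(aT)\sim S(T)$, the left side of \eqref{e:lower} is at least
\[
\big(e^{-a}(1-a^2/2)-o(1)\big)\Gamma(1-\al)\Kb(T).
\]
The right side is asymptotic to $b^\al\Gamma(1-\al)\Kb(T)$. For small $a$, the inequality \eqref{e:lower} eventually holds. So $\liminf2\la Th_c(\la)\ge1$.

If $L\to c_K$, then $\Kb(T)\sim c_KT^{-\al}/\al$. When $2H=\al$, we also have $S(T)\sim\sigma^2c_K\log T$ and $\log T_\la\sim(2/\al)\log(1/\la)$. Solving \eqref{e:T} gives the two explicit formulas.
\end{proof}

\subsection{Unbounded spectral densities}

\begin{proof}[Proof of Proposition \ref{p:infinite}]
If $f$ is bounded, then $\Var(\sum\omega_n\Delta_n)\le\|f\|_\infty\sum\Delta_n$. So $\E Z_N\le1$ for $h\ge\la\|f\|_\infty$.

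Conversely, suppose that the spectral measure has no bounded density, and fix $h$. Define $a>0$ by $2\la(a-|h|)+\log(K(1)/2)=1$, and take $M>256a^2$. For arbitrarily large $n$, some arc of length $1/n$ has spectral mass at least $M/n$, since otherwise the measure would be at most $M$ times Lebesgue measure. If $k$ is the center of this arc, then
\[
\E\Big|\sum_{j\le n}e^{-ijk}\omega_j\Big|^2\ge\frac{Mn}4 .
\]
Split the coefficients into the positive and negative parts of their real and imaginary parts. One of the four resulting vectors in $[0,1]^n$ gives variance at least $Mn/64$. By convexity of the variance, so does some $z\in\{0,1\}^n$.

Cut $(0,N]$ into blocks of length $n$. Call the block $(t,t+n]$ good if $-\sum_{j\le n}z_j\omega_{t+j}\ge an$. This has probability $q\ge ce^{-64a^2n/M}$. Cross each good block by $n$ excursions of length one with signs $z_j$, which has weight at least $e^n$. Cross each gap of length $m\ge1$ by one excursion with sign $0$, which has weight at least $c(1+m)^{-2}$. If there are $J$ good blocks, concavity of the logarithm gives
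\[
\log Z_N\ge Jn-C(J+1)-2(J+1)\log\Big(1+\frac N{J+1}\Big).
\]
The right side is convex in $J$, and $\E J=qN/n$. Hence
\[
F(\la,h)\ge\frac qn\Big(n-C-2\log(1+n/q)\Big),
\]
which is positive for large $n$ by the choice of $M$.
\end{proof}

\appendix
\section{Miscellaneous results}\label{s:app}

The following standard facts can be found in \cite[Sections 1.5 and 1.7]{BGT}. As $r\to\infty$,
\[
rK(r)\sim\al\Kb(r),\qquad \inf_{n\le r}K(n)\sim K(r)\sim\sup_{n\ge r}K(n).
\]
For each $a>0$, $K(n)/K(r)-(n/r)^{-1-\al}\to0$ uniformly in $n\ge ar$. Potter's bounds state that, for every $\eta>0$ and all large $r$,
\[
\tfrac12(n/r)^{-1-\al-\eta}\le K(n)/K(r)\le2(n/r)^{-1-\al+\eta}\qquad(n\ge r).
\]
For fixed $a,b>0$ and $s>\al$, Karamata's theorems give, as $T\to\infty$,
\begin{align}
\sum_nK(n)(1-e^{-bn/T})&\sim\Gamma(1-\al)\,b^\al\,\Kb(T),\label{e:R1}\\
\sum_{n\le aT}K(n)(n/T)^s&\sim\frac{\al}{s-\al}\,a^{s-\al}\,\Kb(T).\label{e:R2}
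\end{align}

We also use a standard consequence of the Azuma--Hoeffding inequality.

\begin{lemma}\label{l:azuma}
Let $(Y_k)_{k\in\mathbb Z}$ be adapted to a filtration $(\G_k)$. Suppose that $\|\E[Y_k\mid\G_j]\|_\infty\le a_{k-j}$ for $j\le k$, where $C_1=\sum_{i\ge0}a_i<\infty$. Let $X=\sum_kw_kY_k$, with $w$ finitely supported. Then $\E e^X\le e^{2C_1^2\|w\|^2}$. The same bound holds for $\E[e^{X-\E[X\mid\G_j]}\mid\G_j]$, for every $j$.
\end{lemma}

\begin{proof}
The martingale $\E[X\mid\G_j]$ equals $X$ for large $j$ and tends uniformly to $0$ as $j\to-\infty$. Its $j$th increment is bounded by $\sum_{k\ge j}|w_k|(a_{k-j}+a_{k-j+1})$. By Young's inequality, the squares of these bounds sum to at most $4C_1^2\|w\|^2$. Apply Hoeffding's lemma conditionally to each increment.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} Q. Berger, Comments on the influence of disorder for pinning model in correlated Gaussian environment, \emph{ALEA} 10 (2013); arXiv:1301.5307.

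\bibitem{BCPSZ} Q. Berger, F. Caravenna, J. Poisat, R. Sun and N. Zygouras, The critical curves of the random pinning and copolymer models at weak coupling, \emph{Comm. Math. Phys.} 326 (2014).

\bibitem{BP} Q. Berger and J. Poisat, On the critical curves of the pinning and copolymer models in correlated Gaussian environment, \emph{Electron. J. Probab.} 20 (2015); arXiv:1404.5939.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BG} T. Bodineau and G. Giacomin, On the localization transition of random copolymers near selective interfaces, \emph{J. Stat. Phys.} 117 (2004).

\bibitem{BoG} E. Bolthausen and G. Giacomin, Periodic copolymers at selective interfaces: a large deviations approach, \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{BdH} E. Bolthausen and F. den Hollander, Localization transition for a polymer near an interface, \emph{Ann. Probab.} 25 (1997).

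\bibitem{BdHO} E. Bolthausen, F. den Hollander and A. A. Opoku, A copolymer near a selective interface: variational characterization of the free energy, \emph{Ann. Probab.} 43 (2015).

\bibitem{CG} F. Caravenna and G. Giacomin, The weak coupling limit of disordered copolymer models, \emph{Ann. Probab.} 38 (2010).

\bibitem{GHLO} T. Garel, D. A. Huse, S. Leibler and H. Orland, Localization transition of random chains at interfaces, \emph{Europhys. Lett.} 8 (1989).

\bibitem{Gia} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{GLZ} G. Giacomin, A. Legrand and M. Zamparo, The localized phase of pinning models with correlated Gaussian disorder, arXiv:2604.01137.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and Stationary Sequences of Random Variables}, Wolters-Noordhoff, 1971.

\bibitem{LSWZ} Z. Li, J. Song, R. Wei and H. Zhang, On a pinning model in correlated Gaussian random environments, arXiv:2501.00445.

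\bibitem{RSW} G. Rang, J. Song and M. Wang, Scaling limit of a long-range random walk in time-correlated random environment, arXiv preprint, October 2022.

\bibitem{ST} G. Samorodnitsky and M. S. Taqqu, \emph{Stable Non-Gaussian Random Processes}, Chapman and Hall, 1994.

\bibitem{SWW} J. Song, M. Wang and R. Wei, Scaling limit for the pinning model in correlated Gaussian environment beyond the $L^2$-regime, arXiv:2609.03607.

\bibitem{Ton} F. L. Toninelli, Coarse graining, fractional moments and the critical slope of random copolymers, \emph{Electron. J. Probab.} 14 (2009).

\end{thebibliography}
\end{document}
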